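# The spectral Erdős–Sós theorem for graphs of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every large $t$ and every $n\ge t$, we determine the maximum spectral radius of an $n$-vertex graph that omits some tree of order $t$. In particular, for large $k$, Nikiforov's conjecture on trees of order $2k+2$ holds exactly when $n\ge3k+3$, and his conjecture on trees of order $2k+3$ holds exactly when $n\ge3k+6$. Earlier proofs required $n$ to be superexponential in $k$.

## 1. Introduction

Let $\lambda(G)$ be the adjacency spectral radius of $G$. Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and let $S^+_{n,k}$ be $S_{n,k}$ with one edge added. Throughout, $t\in\{2k+2,2k+3\}$ and
$$F_{n,2k+2}=S_{n,k},\qquad F_{n,2k+3}=S^+_{n,k}.$$
The graph $F_{n,t}$ contains no path of order $t$. Nikiforov [10] proposed the following spectral analogue of the Erdős–Sós conjecture, for $k\ge2$ and $n$ sufficiently large.

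> **(N)** Every $n$-vertex graph $G\not\cong F_{n,t}$ with $\lambda(G)\ge\lambda(F_{n,t})$ contains every tree of order $t$.

**Previous results.** Nikiforov proved this for paths. Trees of diameter at most four, brooms and certain spiders were treated in [7, 9]. Cioabă, Desai and Tait [3] then proved (N) for fixed $k$ and sufficiently large $n$. Their argument needs $n\ge k^{\Omega(k)}$. Its refinement to individual trees by Desai, Kaul and Kudarzi [4] has the explicit threshold $t^{O(k)}$. For paths alone, Gao and Hou [5] reached $n\ge13k^2$, and Ai, Lei, Ning and Shi [1] treated all $n$.

The Erdős–Sós conjecture itself has no restriction on $n$. It was proved in 2026 by GPT-6 Astra; see [13, 14]. We use it in the following form.

**Erdős–Sós theorem.** *If a graph $H$ omits some tree of order $t$, then $e(H)\le\frac{t-2}2|H|$.*

**New results.** We remove the restriction on $n$ from the spectral theorem.

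**Theorem 1.** *There is a $t_0$ such that the following holds for all $n\ge t\ge t_0$. If $G\not\cong F_{n,t}$ has $n$ vertices, $\lambda(G)>t-2$ and $\lambda(G)\ge\lambda(F_{n,t})$, then $G$ contains every tree of order $t$. Hence the maximum spectral radius of an $n$-vertex graph omitting some tree of order $t$ is*
$$\max\{t-2,\ \lambda(F_{n,t})\}.$$

The value $t-2$ is attained by $K_{t-1}$ together with isolated vertices. The spectral radii of $S_{n,k}$ and $S_{n,k}^+$ are the largest roots of
$$(\lambda+1)(\lambda-k)=k(n-k-1)\qquad\text{and}\qquad\lambda=k-1+\frac{k(n-k-2)}\lambda+\frac{2k}{\lambda-1},$$
respectively. Substituting $\lambda=t-2$ gives (a) and (b) below. Part (c) follows by using [3] for the finitely many small $k$.

**Corollary 2.**

(a) *For large $k$ and $n\ge t$, statement (N) holds for $t=2k+2$ if and only if $n\ge3k+3$. It holds for $t=2k+3$ if and only if $n\ge3k+6$.*

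(b) *For large $k$ and $n$ below these thresholds, $\lambda(G)>t-2$ forces every tree of order $t$. So in this range the average degree in the Erdős–Sós theorem can be replaced by the spectral radius.*

(c) *There is an absolute constant $C$ such that (N) holds for all $k\ge2$ and all $n\ge3k+C$.*

We use the regularity lemma and do not estimate $t_0$. By [3], only finitely many pairs $(n,t)$ with $k\ge2$ remain undecided.

**Plan.** A *counterexample* is a graph $G$ that satisfies the hypotheses of Theorem 1 and omits a tree $T$ of order $t$. Since $\lambda(F_{3k+2,t})\le t-2$, we may add isolated vertices and assume throughout that $n\ge3k+2$.

**Proposition 3.** *For every $\varepsilon>0$ and all large $t$, every counterexample satisfies one of the following.*

**(R)** *$n\le(3/2+\varepsilon)t$, and some induced subgraph $G[W]$ has minimum degree at least $(1-\varepsilon)t$.*

**(S)** *There is a set $A_0$ of at least $(1-\varepsilon)k$ vertices, each having at most $\varepsilon n$ non-neighbours in total and at most $\varepsilon k$ non-neighbours in $A_0$.*

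Section 3 proves Proposition 3. Sections 4 and 5 exclude (R) and (S) for small $\varepsilon$ and large $t$, which proves Theorem 1.

Several tools are borrowed. The tree decomposition in Lemma 7 and the balanced filling of regular pairs follow work on the Loebl–Komlós–Sós conjecture [11, 15]. Section 4 uses the dichotomy between leaves and bare paths [8], and absorption by switching in the spirit of [2]. Hosts resembling (R) were studied under degree hypotheses in [6, 12].

## 2. Preliminaries

Put $\kappa=(t-2)/2$ and $V=V(G)$. We write $d_X(v)=|N(v)\cap X|$ and $a_+=\max(a,0)$. Let $x$ be a nonnegative eigenvector for $\lambda=\lambda(G)$ with maximum entry $1$. Put $x(X)=\sum_{v\in X}x_v$ and $\sigma=x(V)$. Other notation is local to each section, and inessential rounding is omitted.

**Lemma 4.** *Let $G$ be a counterexample with $t$ large.*

(a) *Every subgraph $H$ satisfies $\sum_v(d_H(v)-\kappa)_+\le\kappa|H|$.*

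(b) *Disjoint sets $I,S$ satisfy $e(I,S)\le k|I|+t(|S|-k)_+$.*

(c) *We have $\sigma\ge\lambda+1$, $kn\le\lambda^2\le tn$, $\|x\|^2\le5k$, and*
$$k(n-k-1)\le(\lambda+1)(\lambda-k)\le\sum_vx_v(d(v)-k).\tag{1}$$
*The first inequality in (1) is strict when $t$ is odd.*

*Proof.* (a) The degree sum over a set $L$ equals $e(H[L])$ plus the number of edges meeting $L$. By the Erdős–Sós theorem, this is at most $\kappa|L|+\kappa|H|$.

(b) This is trivial if $|S|\le k$. Otherwise some vertex of $I$ has at most $k$ neighbours in $S$, or some vertex of $S$ has at most $t$ neighbours in $I$. Indeed, if neither holds, then $T$ embeds greedily with its smaller colour class in $S$. Delete such a vertex and use induction.

(c) A vertex of weight $1$ gives $\sigma\ge\lambda+1$. Since $\sum x_vd(v)=\lambda\sigma$ and $\lambda\ge\lambda(F_{n,t})$, we obtain (1). Together with $\lambda>2k$, this gives $\lambda^2\ge kn$.

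By (a), $(\lambda-\kappa)\sigma\le\kappa n$. Hence $\sigma\le2\kappa n/\lambda$ and $\lambda^2\le tn$. Finally, with $L_s=\{v:x_v>s\}$,
$$\lambda\|x\|^2\le2\sum_{uv\in E}\min(x_u,x_v)=2\int_0^1e(L_s)\,ds\le2\kappa\sigma.$$
Thus $\|x\|^2\le4\kappa^2n/\lambda^2\le5k$. ∎

A *branch below* a vertex $r$ of a rooted tree consists of a child of $r$ and all its descendants. A tree is *balanced* if its colour classes have equal size. A path in a tree is *bare* if all its vertices have degree $2$ in the tree.

**Lemma 5.**

(a) *For an integer $s\ge1$, a rooted tree with more than $s$ vertices has a set of branches below a single vertex whose total order lies in $[s,2s)$.*

(b) *For $s\ge2$, a tree with $p$ vertices and $\ell$ leaves has at least $p/s-3\ell$ disjoint bare paths of order $s$.*

(c) *A balanced tree has a leaf in each colour class.*

*Proof.* (a) Take a deepest vertex with at least $s$ proper descendants, and add its branches one at a time. (b) Fewer than $2\ell$ vertices have degree other than $2$, and deleting them leaves fewer than $2\ell$ paths. (c) The degrees in each class sum to less than twice its size. ∎

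**Lemma 6.** *Let $Z$ be an independent set of non-root vertices of degree at most $2$ in a rooted tree. Suppose a random process assigns images to the vertices of $N(Z)$, treating the parent of each $z\in Z$ before its child. Let $X$ be a fixed set, and assume:*

- *given the past, each vertex of $N(Z)$ lands in $X$ with probability at least $\max(\pi,1-\theta)$, where $\pi>0$;*
- *each vertex not certain to land in $X$ has at most $\Delta$ children in $Z$, where $\Delta\ge1$.*

*Then, with probability at least $1-20\theta\Delta/(\pi^4|Z|)$, at least $\pi^2|Z|/4$ members of $Z$ have all their neighbours mapped into $X$.*

*Proof.* Let $\xi_y$ indicate that $y$ lands in $X$, and let $p_y$ be its conditional expectation. Write $z^-$ and $z^+$ for the parent and child of $z$. If there is no child, put $\xi_{z^+}=p_{z^+}=1$. The martingale sums
$$\sum_z(\xi_{z^-}-p_{z^-})\qquad\text{and}\qquad\sum_z\xi_{z^-}(\xi_{z^+}-p_{z^+})$$
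have variances at most $\theta\Delta|Z|$ and $\theta|Z|$. By Chebyshev's inequality, with the stated probability they are at least $-\pi|Z|/2$ and $-\pi^2|Z|/4$, respectively. In that event $\sum_z\xi_{z^-}\xi_{z^+}\ge\pi^2|Z|/4$. ∎

## 3. Proof of Proposition 3

Suppose there is a sequence of counterexamples with $t\to\infty$ for which both (R) and (S) fail with some fixed parameter. We pass to subsequences freely.

### 3.1 The case $n/k\to\infty$

Here $k=o(\lambda)$ and $\lambda=o(n)$. Let $m(s)$ be the number of edges meeting $L_s=\{v:x_v>s\}$. Then
$$\lambda\sigma=\int_0^1\big(m(s)+e(L_s)\big)\,ds\le\int_0^1m(s)\,ds+\kappa\sigma.$$
We have $m(s)\le kn+n/2$. By Lemma 4, also $m(s)\le kn+2t|L_s|\le kn+10tk/s^2$. Hence $\int_0^1(m(s)-kn)_+\,ds=O(k\sqrt n)$. Using (1),
$$(\lambda-\kappa)(\sigma-\lambda-1)+\int_0^1(kn-m(s))_+\,ds=O(k^2+\lambda+k\sqrt n)\le\xi^2k\lambda$$
for some positive $\xi\to0$.

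Put $\theta=\xi k/\lambda$ and $A_0=L_{1-\theta}$. Since $m$ is non-increasing, $m(1-\theta)\ge kn-\xi\lambda^2$. Also $|A_0|\le6k$. Thus $e(A_0,V\setminus A_0)\ge(1-o(1))kn$, and so $|A_0|\ge(1-o(1))k$.

Let $J$ be the set of vertices outside $A_0$ with at most $k/2$ neighbours in $A_0$. Lemma 4(b) gives
$$e(A_0,V\setminus A_0)\le k|J|/2+k(n-|J|)+6kt,$$
so $|J|=o(n)$. Every vertex outside $J$ has weight at least $k/(3\lambda)$.

For $a\in A_0$ we have $x(V\setminus N[a])=\sigma-(\lambda+1)x_a=o(k)$. So $a$ has $o(k)$ non-neighbours in $A_0$, and at most $|J|+o(\lambda)=o(n)$ in total. This is (S), a contradiction.

### 3.2 The case $n=O(k)$: an embedding criterion

Apply Szemerédi's regularity lemma with a parameter $\epsilon\to0$. Let it tend to zero so slowly that the number $M$ of clusters satisfies $1/\epsilon\le M\le t^{1/10}$. Let $m$ be the cluster size and put $d=\epsilon^{1/10}$.

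For vertices $a,b$, let $\Gamma(a,b)$ be the density between their clusters if that pair is $\epsilon$-regular with density at least $d$. Otherwise put $\Gamma(a,b)=0$. For clusters $u,C$, let $\Gamma_{uC}$ denote the common value. For vertex sets, put $\Gamma(X,Y)=\sum_{a\in X,b\in Y}\Gamma(a,b)$. Counting ordered pairs, we have
$$|e_G(X,Y)-\Gamma(X,Y)|=o(n^2)\quad\text{uniformly in }X,Y.\tag{2}$$
It follows that $\operatorname{tr}(A_G-\Gamma)^4=o(n^4)$, so $\lambda(\Gamma)=\lambda(G)+o(k)$.

For a cluster $u$, fix a set $N_u$ containing $\lfloor\Gamma_{uC}m\rfloor$ vertices of each cluster $C$. A *cover* of $u$ is a triple $(I,J,S)$ such that $N_u=I\sqcup J$, and $S$ is disjoint from $I$ and contains every $\Gamma$-neighbour of $I$. Its *value* is $|J|+|S|$. Let $\nu(u)$ be the minimum value of a cover.

**Lemma 7.** *Suppose that $\Gamma_{uv}>0$, and that $\nu(u)/k$ and $\nu(v)/k$ tend to limits $\nu_1,\nu_2>1$. Then $(\nu_1-1)(\nu_2-1)\le1$.*

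*Proof.* Otherwise $1/\nu_1+1/\nu_2<1$. We embed $T$ for large $t$.

*Cutting the tree.* Root $T$. Repeatedly mark a deepest vertex whose remaining subtree has more than $\sqrt t$ vertices, and remove that subtree. Also mark the root. Each unmarked component now hangs from a marked vertex $a$. Whenever a marked vertex directly below that component has the opposite colour to $a$, mark its parent too.

Call the marked vertices *seeds* and the remaining components *shrubs*. There are at most $2\sqrt t+2$ seeds. Each shrub has at most $\sqrt t$ vertices, and all its adjacent seeds have the same colour.

Assign the seeds of one colour to $u$ and the other seeds to $v$. For $c\in\{u,v\}$, let $t_c$ be the total order of the shrubs adjacent to $c$-seeds. Choose the assignment so that the larger $t_c$ goes with the larger $\nu(c)$. Then
$$t_u/\nu(u)+t_v/\nu(v)<1-6\eta$$
for some fixed $\eta>0$. Put $\alpha_c=t_c/\nu(c)+\eta$. In each cluster $C$ choose disjoint parts $C^u,C^v,C^0$ of sizes $(\alpha_u+\eta)m$, $(\alpha_v+\eta)m$ and $\eta m$.

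*A fractional matching.* Fix $c\in\{u,v\}$. If $I\subseteq N_c$ has $\Gamma$-neighbourhood $S$, then $I\setminus S$ and $S\setminus I$ define a cover of value $|N_c\setminus I|+|S|$. So by the deficiency form of Hall's theorem, at least $\nu(c)$ vertices of $N_c$ can be assigned distinct $\Gamma$-neighbours.

The resulting arcs form disjoint paths and cycles. Take alternate edges of each path, starting with the first, and give weight $1/2$ to each arc of a cycle. This is a fractional matching with total load at least $\nu(c)$ on $N_c$. Among all fractional matchings with this property, choose one of minimum total weight.

Call a positive-weight edge *mixed* if exactly one end, its *inner* end, lies in $N_c$. No cluster contains both an outer end and an inner end of mixed edges. Otherwise the inner ends of those two edges would be $\Gamma$-adjacent. Moving weight from both edges to the edge joining their inner ends would then reduce the total weight.

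We define two kinds of *bins* for the $c$-shrubs.

- The two-sided bin $\{C,D\}$ has, on each side, capacity $\alpha_c$ times the weight between $N_c\cap C$ and $N_c\cap D$. A shrub is placed with its larger class on the less loaded side. The two loads therefore differ by at most $\sqrt t$.
- The one-sided bin $(C,D)$ has total capacity $\alpha_c$ times the weight between $N_c\cap C$ and $D\setminus N_c$. A shrub is placed with its root in $C$.

A shrub in either kind of bin is embedded between $C^c$ and $D^c$. The total capacity is at least $\alpha_c\nu(c)\ge t_c+\eta k$.

*The embedding.* A vertex of $c^0$ is *typical* for $C$ if it has at least $(\Gamma_{cC}-\epsilon)|C^c|$ neighbours in $C^c$. By regularity, there are sets $c^*\subseteq c^0$ of size $(\eta-o(1))m$ such that:

- every vertex of $c^*$ is typical for all but $\sqrt\epsilon M$ clusters;
- $G[u^*,v^*]$ has minimum degree at least $d\eta m/2$.

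Process the seeds and shrubs from the root downwards, putting $c$-seeds in $c^*$. Each shrub uses a bin for whose two clusters the image of its parent seed is typical. Use two-sided bins until the first time a $c$-shrub fits in no such bin. From then on, use only one-sided bins for $c$-shrubs.

When either phase gets stuck, the unused capacity of its bins is $O(M^2\sqrt t+\sqrt\epsilon n)=o(k)$. Hence the second phase never gets stuck.

The load of $C^c$ never exceeds $\alpha_cm$. Moreover, whenever a shrub root is to be placed in $C$, that load is at most $\alpha_c|N_c\cap C|\le\alpha_c\Gamma_{cC}m$. This is immediate in the first phase. In the second phase it holds because $C$ contains no outer end. So the parent seed has at least $(d\eta-\epsilon)m$ free neighbours in $C^c$.

Both sides of the bin have at least $\eta m$ free vertices. Discard at most $2\epsilon m$ from each side, so that the remaining pair has minimum degree at least $d\eta m/2$ and each remaining vertex on the root side has at least $d\eta m/4$ neighbours in $c^*$. Since $dm\gg\sqrt t$, the shrub embeds greedily.

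The parent of a seed is either another seed or a root-side vertex of a shrub. So each seed can also be embedded when it is reached. ∎

### 3.3 The case $n=O(k)$: the eigenvector

In this subsection $\lambda$, $x$, $\sigma$ and degrees refer to $\Gamma$. Thus $x$ is constant on clusters.

Divide $\lambda$, $\nu$, degrees, set sizes and set weights by $k$, and divide edge counts by $k^2$. Pass to subsequences on which the finitely many quantities in use converge, and **denote the limits by the same symbols**. By (1), (2) and Lemma 4, with $h=\lambda-1$,
$$\lambda\ge2,\qquad n\le\lambda h+1,\qquad\sum_a(d(a)-1)_+\le n,\qquad\Gamma(I,S)\le i+2(s-1)_+.\tag{3}$$
Here $i,j,s$ are the sizes of the sets in a cover $(I,J,S)$. Also $x(N_c)=\lambda x_c$ for every cluster $c$.

**Step 1.** *Suppose $x_u=1$, and let $v$ have maximum weight among the clusters adjacent to $u$. Then $x_v=1$.*

Put $y=x_v$, which is positive because $\lambda\le yn$. Put $z=1/y-1$ and $\omega=\sigma-\lambda$, and suppose $z>0$.

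All vertices of weight above $y$ lie outside $N_u$. Hence $E:=\sum_a(x_a-y)_+\le(1-y)\omega$, and
$$h(\lambda+\omega)=\sum_ax_a(d(a)-1)\le yn+E(n-1)\le y(\lambda h+1)+(1-y)\omega\lambda h.$$
Set $\zeta=\lambda hz$ and $w=h\omega$. The inequality rearranges to $\zeta(1-w/\lambda)\le1-w$. Also $w\le1$, because $h\sigma\le n$. Since $\lambda\ge2$, it follows that
$$\zeta\le1,\qquad w\le\frac{2(1-\zeta)}{2-\zeta}.\tag{4}$$

Let $c\in\{u,v\}$. Take a cover of $c$ whose value $r$ is at least $r_c:=2-\lambda(1-x_c)$. The weight outside $N_c$ is $\omega+\lambda(1-x_c)$, so $i+j\le n-\omega-\lambda(1-x_c)$. Together with $i+s\le n$, this gives
$$i\le\lambda h-\omega+s-1,\qquad i\le\lambda h+1-s.$$
In particular $i\le\lambda h-\omega/2$ and $iz\le\zeta$. The eigenvalue equation yields
$$\lambda x(I)\le y\big[\Gamma(I,S)+iz\min(\omega,s)\big].$$
If $s\le1$, the bracket is at most
$$\lambda hs-\omega s-s(1-s)+\min(\omega,s)\le\lambda hs\le\lambda(\lambda-2+s).$$
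If $s>1$, then by (3) it is at most $\lambda h+2(s-1)+\omega(\zeta-1/2)$. In both cases
$$x(I)\le y(\lambda-2+s+\Lambda),\qquad\text{where }\Lambda=\frac\omega\lambda\Big(\zeta-\frac12\Big)_+.$$
For $c=u$ we have $x(J)\le yj$, and for $c=v$ we have $x(J)\le yj+E$. Since $\lambda x_c=x(I)+x(J)$,
$$r\ge2+\lambda z-\Lambda\quad(c=u),\qquad r\ge2-z\omega-\Lambda\quad(c=v).$$

Put $g=\lambda z=\zeta/h\in(0,1]$. If $\zeta>1/2$, then (4) gives $w\le2/3$ and $w(\zeta-1/2)\le1/8$, so $\Lambda\le g/8$. We obtain the following lower bounds on $r$.

| | $c=u$ | $c=v$ |
|---|---|---|
| $\zeta\le1/2$ | $2+g$ | $2-g/2$ |
| $\zeta>1/2$ | $2+7g/8$ | $2-11g/24$ |

These bounds strictly exceed $r_u=2$ and $r_v=2-g/(1+z)\le2-2g/3$, respectively. If $\nu(c)<r_c$, we could move vertices from $I$ to $J$ in a minimum cover until its value equals $r_c$; this is possible because $|N_c|\ge\lambda x_c\ge r_c$. That would contradict the table. So the table applies to minimum covers, and it bounds $\nu(u)$ and $\nu(v)$.

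Finally, $(1+g)(1-g/2)>1$ for $0<g\le1/2$, and
$$\Big(1+\frac{7g}8\Big)\Big(1-\frac{11g}{24}\Big)=1+\frac{80g-77g^2}{192}>1\qquad(0<g\le1).$$
This contradicts Lemma 7.

**Step 2.** *If $x_c=1$ and $\nu(c)\le2$, then $\lambda=\nu(c)=2$, and some $J\subseteq N_c$ satisfies $|J|=x(J)=2$.*

Enlarge $J$ in a minimum cover until $j+s=2$. Then $i\le\lambda h-|s-1|$, and
$$\Gamma(I,S)\ge\lambda x(I)\ge\lambda(\lambda-j)=\lambda h+\lambda(s-1).$$
By (3), this excludes $s>1$. For $s\le1$, the bound $\Gamma(I,S)\le is$ gives $(1-s)(\lambda(\lambda-2)+s)\le0$. So either $s=1$, or $s=0$ and $\lambda=2$.

Suppose $s=1$. Equality throughout gives $\Gamma(I,S)=i=\lambda h=n-1$. Since $\lambda x(I)\le i\,x(S)$, we also have $x(S)=1$. Moreover $|N_c|=n$, so $\sigma=\lambda$. Therefore
$$\sum_{a,b\in S}(1-\Gamma(a,b))x_b\le\sum_{a\in S}(\sigma-\lambda x_a)=0.$$
Thus $\Gamma(S,S)=1$ and $\Gamma(S,V)=n$. By (2), almost all vertices of $S$ are adjacent to almost all of $G$. As $n=O(k)$, this gives (S), a contradiction.

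Hence $s=0$ and $\lambda=2$. Then $x(I)=0$ both before and after the enlargement, which proves Step 2.

**Conclusion.** By a diagonal argument, choose $\theta\to0$ slowly enough that $L=\{a:x_a\ge1-\theta\}$ has the following property: for every sequence $\theta'\to0$, all but $o(k)$ vertices of weight at least $1-\theta'$ lie in $L$.

Let $u$ be a cluster in $L$ with minimum $\Gamma$-degree into $L$. By Step 1, it has a neighbour $v$ with $x_v=1$. Step 2 gives $\nu(v)\ge2$, so Lemma 7 gives $\nu(u)\le2$. Now Step 2 shows that $\lambda=2$, hence $n\le3$, and that $u$ has degree at least $2$ into $L$.

By (2), deleting $o(k)$ vertices from $G[L]$ leaves minimum degree at least $(2-o(1))k$. This is (R), a contradiction. Proposition 3 is proved. ∎

## 4. No counterexample satisfies (R)

Choose $1/t\ll\varepsilon\ll\eta\ll\beta\ll\rho\ll1$ and assume (R). Note that $|V\setminus W|\le(1/2+2\varepsilon)t$.

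Suppose a vertex $r$ of $T$ is adjacent to at least $6\varepsilon t$ leaves. Then it has at most $(1/2-3\varepsilon)t$ other neighbours. Since $\lambda>t-2$, we can map $r$ to a vertex of degree at least $t-1$. That vertex has enough neighbours in $W$ for the non-leaf neighbours of $r$. Continue greedily in $W$, and finally add the leaves at $r$ anywhere in $G$. This embeds $T$. So we may assume that **every vertex of $T$ is adjacent to fewer than $6\varepsilon t$ leaves**.

### 4.1 Counting usable vertices

If $|W|\ge(1+\eta)t$, put $U=W$. Otherwise put $U=\{v:d_W(v)\ge\rho t\}$. Let
$$R=V\setminus U,\qquad\Psi=\sum_{f\in U}|W\setminus N[f]|,\qquad b=\lfloor\sqrt\varepsilon\,\Psi/t\rfloor.$$
Then $b<\eta t/2$. We choose an integer $m\ge0$ such that
$$|U|-b+m\ge t.\tag{5}$$
If $|U|\ge(1+\eta)t$, take $m=0$. Otherwise write $|U|=t-1+q$, and put
$$\mu=\frac1{x(U)}\sum_{z\in R}x_zd_U(z),\qquad m=\min(\lceil\mu\rceil,\lceil\eta t\rceil).$$

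We check (5) in the latter case. Each vertex of $W$ misses at most $2\eta t$ vertices of $W$. Since $x(W)\ge\sigma-|V\setminus W|\ge0.49t$ and $\lambda\le n$, every vertex of $W$ has weight at least $0.3$. The eigenvalue equation gives
$$\mu\,x(U)=\sum_{v\in U}x_v(\lambda-d_U(v))>\sum_{v\in U}x_v\big(|U\setminus N[v]|-q\big).$$
Thus $q+\mu>0.3\Psi/x(U)\ge b$. This proves (5) when $m=\lceil\mu\rceil$. When $m=\lceil\eta t\rceil$, it is immediate.

### 4.2 Covering $m$ vertices of $R$

Use Lemma 5(a) twice. First choose a subtree $T_0$ consisting of a vertex $r_0$ and branches below it, of order between $\beta t$ and $2\beta t$. Inside it, choose $T_1$ and $r_1$ in the same way, with order between $\beta^2t$ and $2\beta^2t$. Re-root $T$ at $r_1$.

**Claim.** *$T_1$ has an embedding that maps $r_1$ into $W$ and uses $m$ vertices of $R$.*

*Proof.* The case $m=0$ is trivial, so let $m\ge1$. For $z\in R$ we have $d_U(z)\le2\rho t$. Put $D=\sum_{z\in R}d_U(z)^2$. The eigenvalue equation on $R$ gives $(\lambda-|R|)\|x|_R\|\le\sqrt D$. By Cauchy–Schwarz, $D\ge(0.49t)^2\mu$. Consequently
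$$D\ge mt^2/9\qquad\text{if }m\ge2.\tag{6}$$

*Case 1: $m=1$, or $T_1$ has at least $4\eta t$ leaves.* Choose $m$ leaves of $T_1$ whose depths are at least $2$ and are congruent modulo $3$.

Let $S$ be the set of vertices of $U$ with at least $m$ neighbours in $R$. If $m=1$, then $S\ne\emptyset$ because $\mu>0$. If $m\ge2$, then $|S|\ge4m/\rho$, since otherwise
$$D\le2|R||S|^2+4\rho t\,m|U|<mt^2/9.$$
Choose $S'\subseteq S$ of size $1$ or $\lceil4m/\rho\rceil$, respectively. By double counting, the set $W'$ of vertices of $W$ with at least $m$ neighbours in $S'$ has size at least $\rho t/2$.

Embed $T_1$ from the root downwards. Put the chosen leaves in $R$, their parents in $S'$, their grandparents in $W'\setminus S'$, and all other vertices in $W\setminus S'$. The depth condition ensures that the parent of each such grandparent lies in $W$. Since $|T_1|+|S'|+2\eta t\ll\rho t$, every step is possible.

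*Case 2: $m\ge2$ and $T_1$ has fewer than $4\eta t$ leaves.* There are $m$ disjoint paths $aza'$ in $G$ with $a,a'\in U$ and $z\in R$. Otherwise a maximal family would give $D\le m(2\rho t)^2+|R|(2m)^2$, contradicting (6).

By Lemma 5(b), $T_1$ has $m$ disjoint bare paths of order $5$ avoiding $r_1$. Map their middle three vertices to the paths $aza'$. Embed the rest of $T_1$ downwards in $W$. This is possible because a vertex of $W$ and a vertex of $U$ have at least $\rho t/2$ common neighbours in $W$. ∎

### 4.3 Absorption

There is an independent set $Z\subseteq V(T_0)$ of at least $\beta t/100$ vertices such that:

- each member has degree at most $2$ in $T$;
- $Z\cup N(Z)\subseteq V(T_0)\setminus V(T_1)$;
- no vertex has more than $6\varepsilon t$ children in $Z$.

Indeed, if $T_0$ has at least $\beta t/50$ leaves, use leaves. Otherwise use the middle vertices of disjoint bare paths of order $3$. In either case, avoiding $r_0$, $T_1$ and the neighbours of $r_1$ costs only $O(\beta^2t)$ choices.

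Extend the embedding downwards from $T_1$ to $T_0$. Map each vertex to a uniformly random unused neighbour in $W$ of its parent's image.

Fix $f\in U$. Each image lies outside $N[f]$ with conditional probability at most $2|W\setminus N[f]|/t$. It lies in $N[f]$ with conditional probability at least $\rho/2$. If $|W|<(1+\eta)t$, the latter follows from $d_W(f)\ge\rho t$. Otherwise it holds because any two vertices of $W$ have at least $0.4t$ common neighbours in $W$.

Say that $z\in Z$ *accepts* $f$ if the image of $N(z)$ lies in $N[f]$. Call $f$ *good* if at least $\rho^2|Z|/16$ vertices accept it. By Lemma 6, $f$ fails to be good with probability at most $\sqrt\varepsilon\,|W\setminus N[f]|/t$. Fix an outcome in which all but at most $b$ vertices of $U$ are good.

Add the remaining vertices of $T$ one at a time, placing each in $W$. Let $w\in W$ be the image of the parent of the next vertex. If $w$ has an unused neighbour in $W$, use it.

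Otherwise we are within the last $\varepsilon t$ steps, and $w$ is adjacent to all but $\varepsilon t$ used vertices. At most $t-1-m$ vertices of $U$ are used, so (5) provides an unused good vertex $f$. More than $2\varepsilon t$ members of $Z$ accept $f$. One of them, say $z$, has not yet been moved and has its image adjacent to $w$. Move $z$ to $f$, and put the new vertex in the vacated place.

The vertices of $N(Z)$ never move, so acceptance is preserved. The process embeds $T$, a contradiction. ∎

## 5. No counterexample satisfies (S)

Choose $1/t\ll\varepsilon\ll\delta\ll\gamma\ll\rho\ll1$. Assume (S), with $|A_0|=\lceil(1-\varepsilon)k\rceil$.

**Claim A.** *Let $T'$ be a subtree of $T$ with a vertex cover $C$ of size at most $(1-2\sqrt\varepsilon)k$. Let $r\in C$ and $a\in A_0$, and let $Y\subseteq V\setminus A_0$ satisfy $|Y|\le t-|T'|$. Then $T'$ embeds in $G-Y$ with $r\mapsto a$.*

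*Proof.* Let $Q'$ be the set of vertices missing at most $\sqrt\varepsilon k$ vertices of $A_0$. Then $A_0\subseteq Q'$ and $|Q'|\ge(1-\sqrt\varepsilon)n$. Take $A_1\subseteq A_0$ containing $a$, of size $|C|+\lceil\sqrt\varepsilon k\rceil$.

Embed greedily from $r$, putting $C$ in $A_1$ and the rest in $Q'\setminus(A_1\cup Y)$. Each vertex of $Q'$ has at least $|C|$ neighbours in $A_1$. Each vertex of $A_1$ has at least $2.9k$ neighbours in $Q'$, of which at most $t+\sqrt\varepsilon k+1$ are unavailable. ∎

In particular, every vertex cover of $T$ has more than $(1-2\sqrt\varepsilon)k$ vertices.

Let $Q\supseteq A_0$ be the set of vertices missing at most $\delta k$ vertices of $A_0$. Then $|V\setminus Q|\le\delta n$. Form $A$ from $A_0$ by adding vertices with at least $\rho n$ neighbours outside $A_0$, stopping when none remain or when $|A|=k+\lceil\varepsilon k\rceil$. Put
$$B=V\setminus A,\qquad q=|A|-k,\qquad\Psi=\sum_{a\in A}|V\setminus N[a]|,\qquad b=\Big\lfloor\frac\Psi{100n}\Big\rfloor.$$
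Then $|q|\le\varepsilon k+1$ and $b\le\varepsilon k/20$.

Let $E'$ be the set of edges of $G[B]$ that meet $Q$, and put $e'=|E'|$. A *cherry* is a three-vertex path in $G[B]$ with both ends in $Q$.

### 5.1 Vertex covers of $T$

For an integer $1\le p\le\delta k$, let $P$ consist of $p$ vertices of largest degree in $T$. If $p=1$ and $T$ is a path, take its third vertex. Root $T$ at some $y_0\in P$.

Let $C_p$ consist of $P$ and a smallest colour class of each component of $T-P$. For a balanced component joined to $P$ by a single edge, choose the class not meeting that edge. Then $C_p$ is a vertex cover, and
$$|C_p|\le(t+p)/2\le k+(p+3)/2.$$
A vertex of $C_p\setminus P$ is *light* if it has degree at most $2$ and no neighbour in $C_p$. By Lemma 5(c), each balanced component joined to $P$ by a single edge contains a light leaf of $T$.

**Claim B.** *There is a set $Z$ of light vertices with $\gamma k/2\le|Z|\le2\sqrt\gamma k$, such that every vertex has at most $\sqrt\gamma|Z|/p$ neighbours in $Z$.*

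*Proof.* Since $|C_p|>(1-2\sqrt\varepsilon)k$, at most $2\delta k$ components of $T-P$ are unbalanced. Fewer than $p$ components are joined to $P$ by more than one edge.

If the degrees in $P$ sum to at least $\gamma k$, then there are at least $\gamma k-2p$ components. Take one light leaf from each of $\lceil\gamma k/2\rceil$ singly attached balanced components.

Otherwise all degrees outside $P$ are less than $\gamma k/p$. The independent set $C_p\setminus(P\cup N(P))$ has at least $(1-2\gamma)k$ vertices, and its degree sum is less than $t$. So it contains at least $k/3$ light vertices. Take $\lceil\sqrt\gamma k\rceil$ of them. ∎

### 5.2 Two embedding statements

**Claim C.** *Let $z_1,\dots,z_j$ be light vertices with disjoint neighbourhoods, where $0\le j\le2p$ and $|C_p|-j\le|A|-b$. Then $T\subseteq G$ in each of the following cases:*

(i) *there are $2j$ disjoint cherries;*

(ii) *$j\le2$, every $z_i$ is a leaf, and $E'$ contains $j$ disjoint edges.*

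*Proof.* Call the given cherries or edges *hosts*. In each host, designate an end lying in $Q$ as its *top*. Let $A_1$ be the set of vertices of $A_0$ adjacent to more than half of the tops, with $A_1=A_0$ if $j=0$. Then $|A_0\setminus A_1|\le2\delta k$, and each vertex of $A_1$ is adjacent to at least $j$ tops.

Take $Z$ from Claim B, and delete from it every vertex adjacent to $\bigcup_iN(z_i)$. This removes at most $4\sqrt\gamma|Z|$ vertices. Now $|Z|\ge\gamma k/4$, and every vertex has at most $2\sqrt\gamma|Z|$ neighbours in $Z$.

The set $Q\cap B$, with the hosts removed, has at least $0.66n$ vertices. It includes at least $0.9\rho n$ neighbours of each $a\in A$. Split it randomly in the ratio $1:2$. By Chernoff's inequality, we obtain parts with $|Q_1|\ge0.21n$ and $|Q_2|\ge0.43n$ such that each $a\in A$ has at least $\rho n/4$ neighbours in $Q_1$.

Process $T$ from the root downwards, skipping $Z$, according to the following rules.

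1. On reaching the parent of $z_i$, map $N[z_i]$ into an unused host, with that parent at the top. The grandparent of $z_i$ has been placed in $A_1$, so a suitable host exists.
2. Map each other vertex of $C_p\setminus Z$ into $A_1$. Its parent, if any, has been placed in $Q$. There is room because $|C_p|-|Z|<|A_1|-\delta k$.
3. Map each vertex of $N(Z)$ to a uniformly random unused vertex of $Q_1$ adjacent to its parent's image. Impose no adjacency condition if the parent is in $Z$.
4. Map every other vertex to an unused vertex of $Q_2$ adjacent to its parent's image. That image lies in $A_1$, and there are at most $1.01k$ such vertices, so there is room.

In rule 3, at most $\varepsilon n+4\sqrt\gamma k$ vertices of $Q_1$ are excluded. For $a\in A$, Lemma 6 therefore applies with $X=N(a)$, $\pi=\rho/5$ and $\theta=5|V\setminus N[a]|/n$.

Say that $z\in Z$ *accepts* $a$ if the image of $N(z)$ lies in $N(a)$. Call $a$ *good* if at least $\rho^2|Z|/100$ vertices accept it. Since $\gamma\ll\rho$, the probability that $a$ is not good is at most $|V\setminus N[a]|/(100n)$. Fix an outcome in which all but at most $b$ vertices of $A$ are good.

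We have used $|C_p|-j-|Z|$ vertices of $A$, so we can choose $|Z|$ unused good vertices. Each $z$ accepts all but at most $2\delta k+|A\setminus A_0|\le3\delta k$ of them. Each of them is accepted by more than $3\delta k$ members of $Z$. Hall's theorem gives a perfect matching, which completes the embedding. ∎

**Claim D.** *Let $p=1$. Suppose that $t$ is odd, every component of $T-y_0$ is balanced, $b=0$, and some $w\in B$ is adjacent to all of $A$. If $q=1$, or if $q=0$ and there is a cherry $wvw'$, then $T\subseteq G$.*

*Proof.* Let $C$ be the set of vertices at odd distance from $y_0$. It is an independent vertex cover of size $k+1$. Each component of $T-y_0$, viewed as a tree in its own right, has a leaf in $C$. Such a vertex has degree at most $2$ in $T$.

If $d_T(y_0)\ge\gamma k$, let $Z$ consist of $\lceil\gamma k/2\rceil$ such vertices from distinct components. Otherwise choose $Z\subseteq C$ as in the second case of Claim B. In both cases, every vertex other than $y_0$ has at most $\sqrt\gamma|Z|$ neighbours in $Z$.

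Map $y_0$ to $w$. If $q=0$, also choose a leaf $z\in C$ of some component, with neighbour $y$ in that component. Then $N_T(z)\subseteq\{y,y_0\}$. Map $z$ to $v$ and $y$ to $w'$, regard $w'$ as the only top, and delete $N(y)$ from $Z$.

Now run the procedure of Claim C with the cover $C$, keeping the prescribed images out of $Q_1$ and $Q_2$. Lemma 6 still applies, since the image of $y_0$ is adjacent to every $a\in A$. Exactly $k+q=|A|$ vertices of $C$ must be placed in $A$, so the final matching exists as before. ∎

### 5.3 The spectral count

If $q=\lceil\varepsilon k\rceil$, then Claim C applies with $p=1$ and $j=0$. So we may assume that every $v\in B$ has fewer than $\rho n$ neighbours outside $A_0$. By Lemma 4(c),
$$\lambda x_v\le k+\sqrt{\rho n}\,\|x\|\le0.51\lambda\qquad(v\in B).$$
Put $h=n-k-1\ge0.65n$. By (1), every set $A'\supseteq A$ satisfies
$$kh\le\sum_{a\in A'}(d(a)-k)_++0.51\sum_{v\notin A'}(d(v)-k)_+,\tag{7}$$
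with strict inequality when $t$ is odd.

**Claim E.** *Let $A'\supseteq A$ with $|A'|\le|A|+1$. Put $B_0=V\setminus(A'\cup Q)$, and let $\Psi_0$ be the number of non-adjacent pairs between $A_0$ and $B_0$. Then $\Psi_0\ge\delta k|B_0|$, and*
$$\sum_{v\in B_0}(d_{A'\cup B_0}(v)-k)_+\le1.1\Psi_0.$$

*Proof.* The first assertion follows from the definition of $Q$. Repeatedly delete vertices of degree less than $\delta^2k$ from $G[B_0]$, and let $K$ be the remaining set.

Suppose some $a\in A_0$ has at least $\delta^3k$ neighbours in $K$. Choose branches below a vertex $r$ of $T$ with total order between $\lfloor\delta^3k/2\rfloor$ and $\delta^3k$. Embed them greedily in $K$, with their roots in $N(a)$. The rest of $T$ has a vertex cover containing $r$ of size at most $k-\delta^3k/5$. Claim A then completes the embedding, a contradiction.

Since $K$ is empty or has at least $\delta^2k$ vertices, it follows that $e(A',K)\le2\delta k|K|$ and $\Psi_0\ge(1-2\delta)k|K|$. Every vertex of $B_0$ has fewer than $k$ neighbours in $A'$. Applying Lemma 4(a) to $G[K]$, we bound the sum by
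$$(k+1)|K|+2\delta k|K|+2\delta^2k|B_0|\le1.1\Psi_0.\qquad∎$$

Take $A'=A$ in (7). The first sum is at most $(k+q)h-0.65\Psi$. By Claim E, the second sum is at most $q_+n+2e'+1.1\Psi$. Therefore
$$0.08\Psi\le qh+0.51q_+n+1.02e'.$$
In particular,
$$\Psi\le20(q_+n+e'),\qquad-qh\le1.02e'.\tag{8}$$

### 5.4 The case $e'\ge0.9h$

Put $D=e'/n\ge1/2$. After deleting a maximal family of disjoint cherries, each remaining vertex of $B$ has at most one remaining neighbour in $Q\cap B$. So at most $|B|/2+\delta n\le0.6h$ edges of $E'$ remain. Since $G[B]$ has maximum degree less than $\rho n$, the family contains at least $D/(9\rho)$ cherries.

Take $p=\min(\lceil10D\rceil,\lfloor\delta k\rfloor)\ge5$ and $j=2p$. There are at least $2j$ disjoint cherries. By Claim B, we can greedily choose $j$ light vertices with disjoint neighbourhoods.

By (8), $b-q\le2.2D$. Also $b-q\le2\varepsilon k$. Hence $b-q\le p/4$, and
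$$|C_p|-j\le k+\frac{p+3}2-2p\le k-\frac p4\le|A|-b.$$
Claim C embeds $T$, a contradiction.

### 5.5 The case $e'<0.9h$

By (8), $q\ge0$ and $b\le\lfloor(q+1)/5\rfloor$. Take $p=1$. If $q\ge2$, then $|A|-b\ge k+2\ge|C_1|$, and Claim C applies with $j=0$. So $q\in\{0,1\}$ and $b=0$.

The forest $T-y_0$ has at least $|C_1|-k$ balanced components. Indeed, if $|C_1|=k+2$, then all its components are balanced. If $|C_1|=k+1$, then at most two are unbalanced, and either $d_T(y_0)\ge3$ or one component is a single edge.

Each balanced component supplies a light leaf. Let $\tau$ be the matching number of $E'$. Since $T\not\subseteq G$, Claim C gives
$$q+\tau<|C_1|-k\le t-2k-1.\tag{9}$$

Suppose $q=0$ and $e'\le t-2k-2$. Then $\Psi\le20$ by (8), so $B\subseteq Q$ and $G[B]$ has exactly $e'$ edges. Thus $G\subseteq F_{n,t}$. As $F_{n,t}$ is connected and $\lambda(G)\ge\lambda(F_{n,t})$, the two graphs are equal. This is a contradiction.

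Otherwise (9) shows that $t$ is odd, $|C_1|=k+2$ and $q+\tau=1$. In particular, every component of $T-y_0$ is balanced. We verify the remaining hypothesis of Claim D in each possible case.

*Suppose $q=0$ and $E'$ is a triangle.* Then $\Psi\le60$, so $B\subseteq Q$. If no vertex of the triangle is adjacent to all of $A$, then (7) gives $kh\le kh-3+0.51\cdot3$, which is false. So Claim D applies.

*Suppose $q=1$ and $E'=\emptyset$, or $q=0$ and $E'$ is a star with centre $v$ and $e'\ge2$.* Let $A'=A$ or $A'=A\cup\{v\}$, respectively, and put $B'=V\setminus A'$. Then $|A'|=k+1$ and $|B'|=h$. No vertex of $Q\cap B'$ has a neighbour in $B'$.

If no vertex of $B'$ is adjacent to all of $A'$, then (7) and Claim E give
$$kh<e(A',B')+0.51\cdot1.1\Psi_0\le kh+|B_0|-\Psi_0+0.561\Psi_0\le kh.$$
So some $w\in B'$ is adjacent to all of $A'$. If $q=1$, then Claim D applies.

If $q=0$, then $|B\setminus Q|\le\Psi/(\delta k)<e'/2$ by (8). Hence $v$ has a neighbour $w'\ne w$ in $Q\cap B$, and Claim D applies to the cherry $wvw'$.

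In every case $T\subseteq G$. This excludes (S) and completes the proof of Theorem 1. ∎
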